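\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}{\,\mathrm{d}}
\DeclareMathOperator{\arcsinh}{arcsinh}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of Poisson statistics for closed geodesics\\
on random hyperbolic surfaces with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gatignol and Thomas showed that the numbers of short primitive closed geodesics on a
Weil--Petersson random surface of genus $g$ with $n=o(g)$ cusps are asymptotically Poisson, with
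parameters governed by $n^2/g$. We give a short proof of their three limit theorems. All three
come from one formula for the expected number of tuples of disjoint geodesics, which needs only
leading order information on volumes. Intersecting geodesics are never counted. We show instead
that, on a surface where short geodesics intersect, every short multicurve extends to a short
separating one.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the bottom of the length spectrum of a random hyperbolic surface whose number
of cusps is allowed to grow with its genus. Mirzakhani and Petri \cite{MP} found a Poisson law
for closed surfaces, and Hide and Thomas \cite{HT} found one for spheres with many cusps.
Gatignol and Thomas \cite{GT} recently treated genus $g\to\infty$ with $n=o(g)$ cusps. Our purpose
is to give a simpler proof of their result.

Let $\M_{g,n}$ be the moduli space of hyperbolic surfaces of genus $g$ with $n$ labelled cusps,
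and let $\PP$ and $\EE$ refer to its Weil--Petersson probability measure. For $X\in\M_{g,n}$ we
write $N_{[a,b]}(X)$ for the number of unoriented primitive closed geodesics on $X$ with length
in $[a,b]$. Throughout, $n=n(g)$ and $g\to\infty$.

\subsection{Main results}

Fix $k\geq1$ and $0\leq a_1<b_1<\dots<a_k<b_k$, and put
\[
\lambda_i=\int_{a_i}^{b_i}\frac{2\sinh^2(t/2)}{t}\df t,\qquad
\mu_i=\frac{\cosh(b_i/2)-\cosh(a_i/2)}{4\pi^2}.
\]
The three theorems below are Theorems 1.1--1.3 of \cite{GT}. When there are few cusps, the limit
is the same as for closed surfaces.

\begin{theorem}\label{thm:few}
If $n^2/g\to0$, then $(N_{[a_i,b_i]})_{i=1}^k$ converges in distribution to a vector of
independent Poisson variables with means $\lambda_i$.
\end{theorem}

Beyond $\sqrt g$ cusps, the geodesics that enclose two cusps take over, and the windows have to
shrink.

\begin{theorem}\label{thm:many}
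If $n^2/g\to\infty$ and $n/g\to0$, and $s=\sqrt g/n$, then $(N_{[sa_i,sb_i]})_{i=1}^k$ converges
in distribution to a vector of independent Poisson variables with means
$(b_i^2-a_i^2)/(32\pi^2)$.
\end{theorem}

At the transition both kinds of geodesic are visible.

\begin{theorem}\label{thm:critical}
If $n^2/g\to\alpha\in(0,\infty)$ and $b_k<2\arcsinh1$, then $(N_{[a_i,b_i]})_{i=1}^k$ converges
in distribution to a vector of independent Poisson variables with means $\lambda_i+\alpha\mu_i$.
\end{theorem}

\subsection{Proof ideas and further discussion}

We use factorial moments, as do \cite{MP,HT,GT}. For a Borel set $B\subset[0,L]^K$, let $Y_B(X)$
be the number of ordered $K$-tuples of pairwise disjoint, unoriented, simple closed geodesics on
$X$ whose vector of lengths lies in $B$. Set
\[
\delta=\frac{1+n}{g},\qquad A=1+\frac{n^2}{g},\qquad
\rho(x)=\frac{2\sinh^2(x/2)}{x}+\frac{n^2}{8\pi^2g}\sinh(x/2).
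\]
The following formula covers the three regimes at once.

\begin{theorem}\label{thm:moments}
Suppose that $n=o(g)$, and fix $K\geq1$ and $L>0$. Uniformly in $B\subset[0,L]^K$,
\[
\EE Y_B=\int_B\rho(x_1)\cdots\rho(x_K)\df x+O\Bigl(\delta A^K\int_Bx_1\cdots x_K\df x\Bigr).
\]
\end{theorem}

The simplification of \cite{GT} has two parts.

The first is the normalisation by $A^K$. With it, all unwanted multicurves are covered by a
single bound, Proposition \ref{prop:exceptional}, and volume ratios are needed to leading order
only. This replaces the inductive estimate for products of volumes \cite[Theorem 3.1]{GT}, the
first order expansions \cite[Theorem 1.5]{GT} with their appendix, and the three separate moment
computations.

The second concerns intersecting geodesics. By the collar lemma they matter only for Theorem
\ref{thm:few}. In \cite{MP,GT} one estimates how many tuples of them there are. This takes
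Basmajian's bounds on intersection numbers \cite{Bas}, a sum over the subsurfaces that the tuples
may fill, and a count of the closed geodesics in each subsurface. We discard the event
$\mathcal E$ on which two short geodesics intersect, or one intersects itself. The price is that
we must show $\EE(Y_B\one_{\mathcal E})\to0$. On $\mathcal E$, however, \emph{every} tuple counted
by $Y_B$ becomes separating after at most three short curves are added (Lemma
\ref{lem:extension}). Separating tuples are already known to be rare from the proof of Theorem
\ref{thm:moments}, so no new estimate is required.

The facts about volumes that we quote are listed in Section \ref{sec:volumes}: the classical
recursions, three elementary inequalities of Mirzakhani, and the growth rate of the volumes for
\emph{closed} surfaces. We use no result of \cite{GT}, and no asymptotic formula that is uniform
in $n$. The shorter route does not recover the finer volume expansions of \cite{GT}, nor the
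convergence of the untruncated factorial moments in the setting of Theorem \ref{thm:few}.

\subsection{Comparison to related literature}

The division of the main term between non-separating curves and curves around two cusps is that of
\cite{GT}. Curves around two cusps are also central in \cite{HT} and in the work of Shen and Wu
\cite{SW}.

Sums of products of volumes have been bounded many times, for instance in \cite{Mir13,MP,Hide,GT}.
The closest arguments to ours are those of Huang \cite[Section 2.2]{Huang} and of He, Hide,
Macera, Thomas, Wu and Zhang \cite[Lemma 2.8]{HHMTWZ}, for the complement of one connected
subsurface. They split the sum according to the area outside the largest piece. Proposition
\ref{prop:exceptional} is a version of that argument for an arbitrary multicurve, and we claim no
novelty for the method. The passage from the recursions to volume ratios in Section
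\ref{sec:ratios} follows Mirzakhani \cite[Theorem 3.5]{Mir13} and Mirzakhani and Zograf \cite{MZ};
see also \cite[Appendix A]{LW} and \cite[Appendix A]{GT}. Much more precise uniform expansions are
now available from Hide, Macera and Thomas \cite{HMT} and from Wang, Li, Qiu, Wang, Zhong, Chen
and Xia \cite{WLQ}, who also deduce Poisson laws for very short geodesics. Their proofs are far
longer than what is needed here.

Monk and Thomas \cite{MT} used the fact that short intersecting geodesics produce a short pair of
pants or one-holed torus. Removing the surfaces that contain one is a standard step in work on
spectral gaps \cite{LW,AM}. What we add is to make this construction in the complement of a given
multicurve, which controls all the truncated moments.

\subsection*{AI Disclosure}
This paper was written by an AI model.

\section{Definitions and background}

We refer to \cite{Buser,Wright} for the hyperbolic geometry and Teichm\"uller theory used below.

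\subsection{Moduli space}

Let $\Sigma_{g,n}$ be an oriented surface of genus $g$ with $n$ labelled punctures. Its
\emph{complexity} is $\chi=2g-2+n$, and we always assume $\chi\geq1$. We write
$V_{g,n}(x_1,\dots,x_u)$ for the Weil--Petersson volume of the moduli space of hyperbolic surfaces
of genus $g$ with $u$ geodesic boundaries of lengths $x_1,\dots,x_u$ and $n-u$ cusps. The volume
of $\M_{g,n}$ is $V_{g,n}$. The volume for a pair of pants is $1$, whatever its boundary lengths.

We need the following standard consequence of the collar lemma \cite[Chapter 4]{Buser}.

\begin{lemma}\label{lem:collar}
On any $X\in\M_{g,n}$, the primitive closed geodesics shorter than $2\arcsinh1$ are simple and
pairwise disjoint.
\end{lemma}

\subsection{Mirzakhani's integration formula}

A \emph{$K$-multicurve} $\Gamma$ is an ordered tuple of $K$ disjoint oriented simple closed curves
on $\Sigma_{g,n}$, such that no curve bounds a disc or a once-punctured disc and no two bound an
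annulus. Cutting along $\Gamma$ leaves at most $K+1$ \emph{pieces}, whose complexities add up to
$\chi$. We call $\Gamma$ \emph{separating} if there is more than one piece.

The \emph{type} of $\Gamma$ is its orbit under the mapping class group, which fixes each puncture.
By the classification of surfaces \cite[Section 1.3]{FM}, a type is determined by the genera of
the pieces and by the way in which the $n$ punctures and the $2K$ sides of the curves are shared
among them. Let $V(\Gamma,x)$ be the product of the volumes of the moduli spaces of the pieces
when the $i$th curve has length $x_i$, and put $V(\Gamma)=V(\Gamma,0)$.

\begin{lemma}[{\cite[Theorem 7.1]{Mir07}}]\label{lem:integration}
Let $g\geq3$. The expected number of geodesic multicurves of the type of $\Gamma$ with vector of
lengths in $B$ is
\[
\frac{c_\Gamma}{V_{g,n}}\int_BV(\Gamma,x)\,x_1\cdots x_K\df x,
\]
where $0<c_\Gamma\leq1$, and $c_\Gamma=1$ if no piece is a one-holed torus.
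\end{lemma}

\subsection{Factorial moments}

Write $(N)_r=N(N-1)\cdots(N-r+1)$.

\begin{lemma}[{\cite[Chapter 1]{Bol}}]\label{lem:factorial}
Let $N_1,\dots,N_k$ be random non-negative integers depending on $g$, and let
$\nu_1,\dots,\nu_k>0$. If $\EE\prod_i(N_i)_{r_i}\to\prod_i\nu_i^{r_i}$ for all integers
$r_1,\dots,r_k\geq0$, then $(N_i)_{i=1}^k$ converges in distribution to a vector of independent
Poisson variables with means $\nu_i$.
\end{lemma}

Let $I_1,\dots,I_k$ be disjoint intervals in $[0,L]$ and let $B=\prod_iI_i^{r_i}$. If the
primitive closed geodesics of length at most $L$ on $X$ are simple and pairwise disjoint, then
\begin{equation}\label{eq:counting}
\prod_{i=1}^k\bigl(N_{I_i}(X)\bigr)_{r_i}=Y_B(X).
\end{equation}

\subsection{Volumes of moduli space}\label{sec:volumes}

Mirzakhani \cite{Mir07} proved that the volumes are symmetric polynomials
\begin{equation}\label{eq:polynomial}
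V_{g,n}(2x_1,\dots,2x_n)=\sum_{d\in\mathbb Z_{\geq0}^n}[\tau_{d_1}\cdots\tau_{d_n}]_{g,n}
\prod_{i=1}^n\frac{x_i^{2d_i}}{(2d_i+1)!}.
\end{equation}
We take this as the definition of the brackets, and write $\tau_d=\prod_i\tau_{d_i}$,
$\tau_I=\prod_{i\in I}\tau_{d_i}$ and $|d|=\sum_id_i$. A bracket or volume with a negative index,
or with complexity less than $1$, is zero.

\begin{lemma}[{\cite[Lemma 3.2]{Mir13}, \cite[Theorem 1.2]{MZ}}]\label{lem:classical}
The following hold, with absolute implied constants.
\begin{enumerate}[(i)]
\item $0\leq[\tau_d]_{g,n}\leq V_{g,n}$.
\item $V_{g,n+1}\asymp(2g-2+n)V_{g,n}$.
\item $V_{g,n}\leq V_{g+1,n-2}$ for $n\geq4$.
\item $V_{g,0}\asymp g^{-1/2}(4\pi^2)^{2g-3}(2g-3)!$ for $g\geq2$.
\end{enumerate}
\end{lemma}

The next three recursions are due to Liu and Xu \cite{LX}, Do and Norbury \cite{DN}, and
Mirzakhani \cite{Mir07}. We quote them, and the properties of $z_l$, from \cite[Section 2]{MZ}.

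\begin{lemma}\label{lem:recursions}
For $g\geq2$ and $n\geq0$,
\begin{align}
[\tau_1\tau_0^{n+1}]_{g,n+2}&=V_{g-1,n+4}
+6\sum_{\substack{g_1+g_2=g\\I\sqcup J=\{1,\dots,n\}}}V_{g_1,|I|+2}V_{g_2,|J|+2},
\tag{I}\label{eq:I}\\
2(2g-2+n)V_{g,n}&=\sum_{l\geq1}\frac{(-1)^{l-1}\,l\,\pi^{2l-2}}{(2l+1)!}
[\tau_l\tau_0^n]_{g,n+1}.\tag{II}\label{eq:II}
\end{align}
Let $z_l=(1-2^{1-2l})\zeta(2l)$ for $l\geq0$, and $z_{-1}=0$. Then $0<z_l-z_{l-1}=O(4^{-l})$, and
for $n\geq1$,
\begin{equation}
[\tau_{d_1}\cdots\tau_{d_n}]_{g,n}=\sum_{l\geq0}z_l\,R(d_1+l),\tag{III}\label{eq:III}
\end{equation}
where $R$ does not depend on $d_1$ and, with $D=\{2,\dots,n\}$, is given by
\begin{multline*}
R(t)=8\sum_{i\in D}(2d_i+1)[\tau_{t+d_i-1}\tau_{D\setminus\{i\}}]_{g,n-1}\\
+16\sum_{t_1+t_2=t-2}\Bigl([\tau_{t_1}\tau_{t_2}\tau_D]_{g-1,n+1}
+\sum_{\substack{g_1+g_2=g\\I\sqcup J=D}}
[\tau_{t_1}\tau_I]_{g_1,|I|+1}[\tau_{t_2}\tau_J]_{g_2,|J|+1}\Bigr).
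\end{multline*}
\end{lemma}

\section{Bounds and asymptotics for moduli space volumes in the regime $n\ll g$}

From now on $n=o(g)$ and $g$ is large, so that $\delta\to0$ and $A/g\to0$. The letter $C$ denotes
a constant that may grow from line to line. Like the implied constants, it may depend on fixed
parameters such as $K$ and $L$. An estimate proved for $(g,n)$ also applies after a bounded shift
of $g$ and $n$, and such a shift changes $\delta$ and $A$ by bounded factors.

\subsection{Products of moduli space volumes}

It is convenient to work with $W_{g,n}=V_{g,n}/\bigl((4\pi^2)^\chi\chi!\bigr)$.

\begin{lemma}\label{lem:W}
For every signature $(g',n')$ with $g'\leq g$,
\[
W_{g',n'}\leq C,\qquad W_{g,n}\geq e^{-o(g)},\qquad
W_{g',n'}\leq C^{\,g-g'+|n-n'|}\,W_{g,n}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:classical}, adding or removing a puncture changes $W$ by a bounded factor,
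$W_{g',n'}\leq W_{g'+1,n'-2}$ for $n'\geq4$, and $W_{g,0}\asymp g^{-3/2}$. The second fact reduces
the first claim to $n'\leq3$. The first fact then reduces it to $n'=0$, apart from finitely many
signatures. Next, $W_{g,n}\geq C^{-n-1}g^{-3/2}=e^{-o(g)}$. Finally
$W_{g',n'}\leq CW_{g',n'+4}\leq CW_{g'+1,n'+2}\leq C^2W_{g'+1,n'}$, so raising the genus by one
also costs a bounded factor. This gives the last claim.
\end{proof}

In particular, for fixed integers $h\geq0$ and $b$,
\begin{equation}\label{eq:shift}
V_{g-h,n+b}=O(g^{b-2h}V_{g,n}).
\end{equation}

\begin{definition}
A multicurve is \emph{standard} if all but one of its pieces are twice-punctured discs, and
\emph{exceptional} otherwise. In particular, non-separating multicurves are standard.
\end{definition}

\begin{proposition}\label{prop:exceptional}
For fixed $K\geq1$, the sum of $V(\Gamma)/V_{g,n}$ over the exceptional types of $K$-multicurves
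is $O(\delta A^K)$.
\end{proposition}

\begin{proof}
Choose a piece of greatest complexity, say of genus $g'$ with $n'$ punctures and boundary curves
in all, and call the other pieces \emph{minor}. Let $m$ be the total complexity of the minor
pieces and $j$ their total number of punctures. A piece of complexity $c$ has at most $c+1\leq2c$
punctures, and it has $2c$ only if it is a twice-punctured disc. There are at most $K$ minor
pieces, and they are not all twice-punctured discs. Hence
\begin{equation}\label{eq:mj}
1\leq m\leq\frac{K\chi}{K+1},\qquad j\leq m+p,\quad\text{where }p=\min(K,m-1).
\end{equation}
The factorials of the complexities of the minor pieces have product at most $m!$. Using $W\leq C$
for those pieces, we get
\begin{equation}\label{eq:onetype}
\frac{V(\Gamma)}{V_{g,n}}\leq C\binom{\chi}{m}^{-1}\frac{W_{g',n'}}{W_{g,n}}.
\end{equation}
Let $0<\varepsilon\leq1/(K+1)$ be a constant, to be chosen shortly. No $C$ below depends on it.

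If $m>\varepsilon\chi$, then $\binom\chi m\geq2^{\min(m,\chi-m)}\geq2^{\varepsilon\chi}$, while
$W_{g',n'}/W_{g,n}\leq e^{o(g)}$. There are at most $C(K+1)^n(g+1)^{K+1}=e^{o(g)}$ types
altogether. So this range contributes an amount exponentially small in $g$.

Now let $m\leq\varepsilon\chi$. Since $|n-n'|\leq j+2K$ and $2(g-g')=m+n'-n$, Lemma \ref{lem:W}
gives $W_{g',n'}/W_{g,n}\leq C^m$. A type with given $m$ and $j$ is specified by distributing the
sides of the curves, choosing and distributing the $j$ punctures, and choosing the genera of the
minor pieces. So there are at most $C\binom njK^j(m+1)^K\leq C^m\binom nj$ such types. With
$M=\max(m,n)$ we have, by \eqref{eq:mj},
\[
\binom nj\leq\frac{m^j}{j!}\Bigl(\frac Mm\Bigr)^j\leq e^m\Bigl(\frac Mm\Bigr)^{m+p},
\qquad\binom\chi m\geq\Bigl(\frac\chi m\Bigr)^m.
\]
Summing \eqref{eq:onetype} over these types and over $j<2m$, we find that a given $m$ contributes
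at most
\[
C^m\Bigl(\frac{M^2}{\chi}\Bigr)^p\Bigl(\frac M\chi\Bigr)^{m-p}
\leq C^mA^K\,\delta\,\varepsilon^{m-K-1}.
\]
Here we used $M^2/\chi\leq m^2A$, $M/\chi\leq\min(m\delta,\varepsilon)$ and
$m-p\geq\max(1,m-K)$. Choose $\varepsilon$ so that $C\varepsilon\leq1/2$ and sum over $m$.
\end{proof}

\subsection{Leading order asymptotics for moduli space volumes}\label{sec:ratios}

Put $S(x)=\sinh(x/2)/(x/2)$.

\begin{proposition}\label{prop:ratios}
Fix $u$ and $L$. Then
\begin{enumerate}[(i)]
\item $V_{g,n}(x_1,\dots,x_u)/V_{g,n}=S(x_1)\cdots S(x_u)+O(\delta)$ for $n\geq u$ and
$x\in[0,L]^u$,
\item $V_{g,n+1}/V_{g,n}=8\pi^2g\,(1+O(\delta))$,
\item $V_{g-1,n+2}/V_{g,n}=1+O(\delta A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n\geq1$. By \eqref{eq:III},
\begin{equation}\label{eq:difference}
[\tau_{d_1}\tau_D]_{g,n}-[\tau_{d_1+1}\tau_D]_{g,n}=\sum_{l\geq0}(z_l-z_{l-1})R(d_1+l).
\end{equation}
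Bounding each bracket in $R$ by the corresponding volume gives
\[
0\leq R(t)\leq8(2|d|+n)V_{g,n-1}+16t\Bigl(V_{g-1,n+1}+\sum_\Gamma V(\Gamma)\Bigr),
\]
where $\Gamma$ runs over the types of separating curves on $\Sigma_{g,n-1}$. The standard types
contribute at most $n^2V_{g,n-2}$ to this sum. The exceptional ones contribute
$O(\delta AV_{g,n-1})$, by Proposition \ref{prop:exceptional}. So \eqref{eq:shift} gives
$R(t)=O\bigl((1+t)(1+|d|)\delta V_{g,n}\bigr)$, and \eqref{eq:difference} is
$O\bigl((1+|d|)^2\delta V_{g,n}\bigr)$. Raising the indices from zero one step at a time, we
obtain, uniformly in $d$,
\begin{equation}\label{eq:bracket}
[\tau_d]_{g,n}/V_{g,n}=1+O(|d|^3\delta).
\end{equation}

Inserting \eqref{eq:bracket} in \eqref{eq:polynomial} proves (i). Inserting it in \eqref{eq:II}
proves (ii), because $\chi=2g(1+O(\delta))$ and differentiation of $\sin x/x$ at $x=\pi$ gives
\[
\sum_{l\geq1}\frac{(-1)^{l-1}\,l\,\pi^{2l-2}}{(2l+1)!}=\frac1{2\pi^2}.
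\]

For (iii), note that the sum in \eqref{eq:I} is the sum of $V(\Gamma)$ over the types of curves on
$\Sigma_{g,n+2}$ that separate, with puncture $n+1$ on the left and puncture $n+2$ on the right.
Exactly $2n$ of these types are standard. By Proposition \ref{prop:exceptional} and
\eqref{eq:shift}, the sum is
\[
2nV_{g,n+1}+O(\delta AV_{g,n+2})=O(\delta AV_{g,n+2}).
\]
So \eqref{eq:I} and \eqref{eq:bracket} give $V_{g-1,n+4}/V_{g,n+2}=1+O(\delta A)$. By (ii),
removing two punctures from both numerator and denominator changes this ratio by a factor
$1+O(\delta)$.
\end{proof}

\section{Poisson statistics}

We first prove the moment formula and then treat the three regimes in turn.

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Each tuple counted by $Y_B$ can be oriented in $2^K$ ways, so Lemma \ref{lem:integration} gives
\begin{equation}\label{eq:sumtypes}
\EE Y_B=2^{-K}\int_B\sum_\Gamma c_\Gamma\frac{V(\Gamma,x)}{V_{g,n}}\,x_1\cdots x_K\df x,
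\end{equation}
the sum being over all types of $K$-multicurves. By \eqref{eq:polynomial} and Lemma
\ref{lem:classical}(i) we have $V(\Gamma,x)\leq CV(\Gamma)$ on $[0,L]^K$. Proposition
\ref{prop:exceptional} therefore puts the exceptional types in the error term.

For a standard type, let $Q\subset\{1,\dots,K\}$ index the curves that bound twice-punctured
discs, and put $q=|Q|$ and $h=K-q$. Given $Q$, the type is determined by choosing two punctures
for each disc and the side of its curve on which the disc lies. There are thus $(n)_{2q}$ such
types. They all have $c_\Gamma=1$ and $V(\Gamma)=V_{g-h,n-q+2h}$. The large piece has one boundary
of length $x_i$ for each $i\in Q$, and two for each $i\notin Q$. By Proposition \ref{prop:ratios},
\begin{align*}
\frac{(n)_{2q}}{g^q}&=\Bigl(\frac{n^2}g\Bigr)^q+O(\delta A^q),&
\frac{g^qV_{g,n-q}}{V_{g,n}}&=\frac1{(8\pi^2)^q}+O(\delta),\\
\frac{V(\Gamma)}{V_{g,n-q}}&=1+O(h\delta A),&
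\frac{V(\Gamma,x)}{V(\Gamma)}&=\prod_{i\in Q}S(x_i)\prod_{i\notin Q}S(x_i)^2+O(\delta).
\end{align*}
The third quantity is a product of $h$ ratios as in Proposition \ref{prop:ratios}(iii), each of
which is bounded, by \eqref{eq:shift}. Multiply the four estimates. Since $q+1\leq K$ whenever
$h\neq0$, we get
\begin{equation}\label{eq:Q}
\sum_{\Gamma\text{ standard with set }Q}\frac{V(\Gamma,x)}{V_{g,n}}
=\prod_{i\in Q}\frac{n^2S(x_i)}{8\pi^2g}\prod_{i\notin Q}S(x_i)^2+O(\delta A^K).
\end{equation}
If $n<2q$ the sum is empty, and \eqref{eq:Q} follows from the first estimate alone. Now sum
\eqref{eq:Q} over $Q$ and insert the result in \eqref{eq:sumtypes}. The theorem follows because
\[
\rho(x)=\frac x2\Bigl(S(x)^2+\frac{n^2S(x)}{8\pi^2g}\Bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:few}}

Put $L=b_k$. Let $\mathcal E$ be the event that the primitive closed geodesics of length at most
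$L$ are not all simple and pairwise disjoint.

\begin{lemma}\label{lem:extension}
Let $X\in\mathcal E$ have complexity at least $2$. Let $\Gamma$ be any family, possibly empty, of
disjoint simple closed geodesics on $X$ of length at most $L$. Then one can add to $\Gamma$ at most
three simple closed geodesics of length at most $6L$ so as to obtain a separating multicurve.
\end{lemma}

\begin{proof}
Cut $X$ along $\Gamma$. We first find, in one piece $X'$, a finite connected graph $G$ of length
at most $3L$ such that the image of $\pi_1(G)$ in $\pi_1(X')$ is non-abelian.

Suppose that some closed geodesic of length at most $L$ crosses $\Gamma$ transversally. An arc of
it between consecutive crossings lies in a piece $X'$ and has its endpoints on $\partial X'$. Let
$G$ be the union of this arc with the one or two boundary curves that it meets. Otherwise, let $G$
be a non-simple geodesic or a pair of intersecting geodesics, as provided by $\mathcal E$. Then no
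curve of $G$ crosses $\Gamma$. Nor does any belong to $\Gamma$, since each is crossed by a
geodesic of length at most $L$. So $G$ lies in a piece $X'$.

The universal cover of $X'$ is a convex subset of the hyperbolic plane. A component $\widetilde G$
of the preimage of $G$ contains two distinct lines that cover closed geodesics. In the first case
they are the boundary lines joined by a lift of the arc, and in the second they are two crossing
lifts. The hyperbolic elements translating along these lines preserve $\widetilde G$, so they lie
in the image of $\pi_1(G)$. They have different axes, so they do not commute.

Choose a spanning tree of $G$. The remaining edges give generators of $\pi_1(G)$, and two of these
have non-commuting images. Let $P$ be a regular neighbourhood of the tree together with these two
edges, pushed into the interior of $X'$. It has Euler characteristic $-1$, so it is a pair of
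pants or a one-holed torus. Each of its boundary curves is homotopic to a path that runs at most
twice over each edge, and so has length at most $6L$. None is contractible in $X'$, because
killing a boundary curve in $\pi_1(P)$ leaves $\mathbb Z$ or $\mathbb Z^2$, whereas the image of
$\pi_1(P)$ is non-abelian.

Each boundary curve of $P$ therefore either surrounds a cusp or is isotopic to a simple closed
geodesic of length at most $6L$ in $X'$. Any two of these geodesics are equal or disjoint. Add to
$\Gamma$ those that it does not already contain. One piece of the resulting multicurve is $P$, up
to isotopy and the attachment of cusps. This piece has complexity $1$, so it is not the only
piece.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:few}]
Let $Z_K$ count the ordered $K$-tuples of disjoint simple closed geodesics of length at most $6L$
whose union separates $X$. Such a tuple is either exceptional, or standard with $Q\neq\emptyset$.
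Since $A\to1$, the proof of Theorem \ref{thm:moments}, with $6L$ in place of $L$, shows that
\[
\EE Z_K=O(\delta+n^2/g)\longrightarrow0\qquad\text{for each }K\geq1.
\]
Take $r_1,\dots,r_k\geq0$ with $K=\sum_ir_i\geq1$, and let $B=\prod_i[a_i,b_i]^{r_i}$. On
$\mathcal E$, Lemma \ref{lem:extension} shows that every tuple counted by $Y_B$ is the initial
segment of a tuple counted by one of $Z_K,\dots,Z_{K+3}$. The lemma also applies to the empty
tuple. Hence
\[
Y_B\one_{\mathcal E}\leq Z_K+Z_{K+1}+Z_{K+2}+Z_{K+3},\qquad
\one_{\mathcal E}\leq Z_1+Z_2+Z_3,
\]
so that $\EE(Y_B\one_{\mathcal E})\to0$ and $\PP(\mathcal E)\to0$. Put
$N_i=N_{[a_i,b_i]}\one_{\mathcal E^c}$. By \eqref{eq:counting} and Theorem \ref{thm:moments},
\[
\EE\prod_i(N_i)_{r_i}=\EE Y_B-\EE(Y_B\one_{\mathcal E})\longrightarrow\prod_i\lambda_i^{r_i}.
\]
Lemma \ref{lem:factorial} gives the stated limit for $(N_i)_{i=1}^k$. This vector equals
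$(N_{[a_i,b_i]})_{i=1}^k$ outside $\mathcal E$, and so with probability tending to one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:many}}

Here $s\to0$. For large $g$, Lemma \ref{lem:collar} shows that \eqref{eq:counting} holds on every
surface, with $B=\prod_i[sa_i,sb_i]^{r_i}$. Since $As^2=1+s^2$, the error term in Theorem
\ref{thm:moments} is $O(\delta A^Ks^{2K})=O(\delta)$. Moreover
\[
\int_{sa_i}^{sb_i}\rho(x)\df x=O(s^2)+\frac{\cosh(sb_i/2)-\cosh(sa_i/2)}{4\pi^2s^2}
\longrightarrow\frac{b_i^2-a_i^2}{32\pi^2}.
\]
Lemma \ref{lem:factorial} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:critical}}

As $b_k<2\arcsinh1$, identity \eqref{eq:counting} again holds on every surface, now with
$B=\prod_i[a_i,b_i]^{r_i}$. Since $A$ is bounded, the error term in Theorem \ref{thm:moments} is
$O(\delta)$. Moreover
\[
\int_{a_i}^{b_i}\rho(x)\df x=\lambda_i+\frac{n^2}{g}\mu_i\longrightarrow\lambda_i+\alpha\mu_i,
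\]
and Lemma \ref{lem:factorial} applies once more.\qed

\end{document}
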